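\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\TEQ}{\operatorname{TEQ}}
\newcommand{\NOR}{\operatorname{NOR}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\prob}[1]{\textup{\textsc{#1}}}

\title{A Short Proof That the Tournament Equilibrium Set Is
PSPACE-Complete, Even with Two Dominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Schwartz's tournament equilibrium set (TEQ) chooses winners from a tournament
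by applying itself to the dominators of each alternative. Dickey and Terzoglou
recently proved that recognizing a TEQ winner is PSPACE-complete. We give a
short, self-contained proof of their theorem. It uses a single five-vertex
gadget, which serves for existential quantifiers, universal quantifiers, and
Boolean gates alike.

The proof also gives a stronger result. Our tournaments are linear orders with
at most two backward edges entering each vertex. Every nonempty subtournament
therefore has an alternative with at most two dominators, and hence a unique
minimal retentive set. Hardness under this bound was the main question left
open by Dickey and Terzoglou, whose instances have bound three. Our hard
instances can also be realized by five voters, which answers another of their
questions.
\end{abstract}

\section{Introduction}\label{sec:intro}

When an odd number of voters rank a set of alternatives, majority voting
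decides between every two of them. The outcome is a \emph{tournament}, a
directed graph with exactly one edge between each pair of vertices. Because
majorities can form cycles, there may be no alternative that beats all the
others. A \emph{tournament solution} is a rule for choosing winners that
applies in this case too~\cite{BBH2016}.

\paragraph{The tournament equilibrium set.}
Schwartz~\cite{Schwartz1990} defined one such rule, TEQ, in terms of itself.
The \emph{dominators} of an alternative are those that beat it. A nonempty set
is \emph{retentive} if, along with each member, it contains the TEQ winners
among that member's dominators. The winners of the whole tournament are the
members of the minimal retentive sets. Schwartz conjectured that there is
always just one minimal retentive set, but this turned out to be
false~\cite{BCKLNSST2013}.

\paragraph{The complexity question.}
Brandt, Fischer, Harrenstein, and Mair~\cite{BFHM2010} showed that recognizing
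a TEQ winner is NP-hard. The exact complexity was determined in November 2026.

\begin{theorem}[Main theorem; Dickey and Terzoglou~\cite{DT2026}]\label{thm:main}
The problem of deciding, given a tournament $T$ and a vertex $d$, whether
$d\in\TEQ(T)$ is PSPACE-complete under polynomial-time many-one reductions.
\end{theorem}

We give a simpler proof. The only result that we use without proof is the
PSPACE-completeness of quantified Boolean formulas~\cite{SM1973}.

\subsection{Where does the simplification come from?}\label{sec:results}

The proof in~\cite{DT2026}, the only earlier one we know of, first puts the
formula into a special normal form. It then uses three clause gadgets, each
checked under eight patterns of deleted vertices, a filter that joins the
clauses, a gadget for $\exists$, and a different gadget for $\forall$. The
last is the most involved, because it must combine two recursive answers by a
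conjunction.

We never build a conjunction or a disjunction. Our only gadget evaluates one
subtournament, and evaluates a second if the first answer calls for it. The
decision to call for it is made at the bottom of the recursion, by a transitive
tournament. The two quantifiers differ only in the position of one vertex in
that tournament.

The structure of the hard instances can then be read from their definition.
Following~\cite{DT2026}, say that $T\in\mD_k$ if each nonempty induced
subtournament of $T$ has a vertex with at most $k$ dominators. An
\emph{elimination order of degree $k$} is an order of the vertices in which
each is beaten by at most $k$ later ones.

\begin{theorem}[Structured hard instances]\label{thm:structured}
Theorem~\ref{thm:main} holds for tournaments in $\mD_2$, even if an elimination
order of degree two is part of the input. In such a tournament, each nonempty
induced subtournament has exactly one minimal retentive set.
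\end{theorem}

Dickey and Terzoglou proved this for $\mD_3$. They also gave a quadratic-time
algorithm for $\mD_1$, proved NP-hardness for $\mD_2$, and asked whether
$\mD_2$ is PSPACE-hard. Theorem~\ref{thm:structured} completes that
classification. They further asked whether PSPACE-hardness holds for a constant
number of voters. We show that five voters suffice (Corollary~\ref{cor:five}).

\subsection{Proof ideas}\label{sec:overview}

\paragraph{A conditional second query.}
The gadget, called a \emph{layer}, surrounds a tournament $H$. Two of its
vertices, $a$ and $b$, are \emph{readers}. To \emph{use} a reader is to delete
the vertices of $H$ that it beats and collect the TEQ winners of what remains.
The layer uses $a$, and it also uses $b$ exactly when $b$ beats one of the
winners found by $a$. If $a$ has itself been deleted, the layer uses only $b$.

\paragraph{Simulating gates.}
We nest one layer for each variable and each NOR gate of the formula, with $a$
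standing for the value $1$ and $b$ for the value $0$. The reader $a$ of a gate
is deleted by the readers $a$ of its inputs, and its reader $b$ beats nothing
inside the layer. So the layer uses $a$ if all inputs are $0$, and $b$
otherwise.

\paragraph{Simulating quantifiers.}
Consider the usual depth-first evaluation of a quantified formula, trying $1$
before $0$. After a satisfying assignment, it backtracks to the last universal
variable that still has value $1$. After a falsifying assignment, it backtracks
to the last such existential variable. If there is no such variable, the answer
is known. In our construction the innermost tournament selects a \emph{flag}
that names this variable or announces the answer. The reader $b$ of each
variable beats that variable's flag, so the right layer tries its second value.

\subsection{Related work}\label{sec:related}

\paragraph{TEQ and retentive sets.}
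Our two tools are known statements, for which we give short direct proofs.
Lemma~\ref{lem:two} is a special case of the local uniqueness theorem and the
selector of~\cite{DT2026}, both of which allow four dominators.
Lemma~\ref{lem:shield} is a form of the two-vertex shield from the same paper.

\paragraph{Complexity of TEQ.}
Steering the recursion through nested dominator sets goes back to Brandt et
al.~\cite{BFHM2010}. From~\cite{DT2026} we take the nesting of layers, the
encoding of assignments by deletions, and the use of two readers on one copy of
the inner tournament. Our layer is their $\exists$-layer with its guard $t$
removed. What is new is that removing this vertex makes the second reading
conditional, and that this one operation, together with the flags, evaluates
the entire formula. The backtracking rule itself is the standard Boolean case
of alpha-beta pruning~\cite{KM1975}.

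\paragraph{Hardness in voting.}
The reduction of~\cite{DT2026} was suggested by the PSPACE-completeness proof
for Stable Voting by Dickey, Psomas, and Terzoglou~\cite{DPT2026}. Bachmeier et
al.~\cite{BBGHKPS2019} showed that TEQ membership is NP-hard for seven voters.
For five voters we follow their method of splitting the edges into parts that
two voters can realize.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Tournaments.}
We write $x\succ y$ if $x$ beats $y$, and we identify a set of vertices with
the subtournament it induces. For a set $X$ and a vertex $y$, let
$D_X(y)=\{x\in X:x\succ y\}$. We omit the subscript when $X$ is the whole
tournament under discussion. A \emph{Condorcet winner} of $X$ is a vertex of
$X$ that beats all its other vertices.

\begin{definition}[TEQ]
The following two notions are defined together, by induction on $|X|$. A set
$S\subseteq X$ is \emph{retentive} in $X$ if $S\ne\varnothing$ and
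$\TEQ(D_X(y))\subseteq S$ for all $y\in S$. The union of the inclusion-minimal
retentive sets is $\TEQ(X)$. In particular, $\TEQ(\varnothing)=\varnothing$.
\end{definition}

We call $\TEQ(D_X(y))$ the \emph{query} at $y$, and we call the decision
problem of Theorem~\ref{thm:main} \prob{TEQ Membership}. A nonempty $X$ is
retentive in itself, and unions of retentive sets are retentive. Hence
$\TEQ(X)$ is nonempty and retentive whenever $X\ne\varnothing$.

\begin{proposition}\label{prop:pspace}
\prob{TEQ Membership} is in PSPACE.
\end{proposition}

\begin{proof}
To compute $\TEQ(X)$, compute the queries recursively one after another,
reusing the work space and storing the results. Then find the minimal retentive
sets by exhaustive search. For $N$ vertices, the recursion has depth at most
$N$ and needs $O(N^2)$ bits per level.
\end{proof}

\section{The Tournament Construction}\label{sec:construction}

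\paragraph{The formula.}
It is PSPACE-complete, under polynomial-time many-one reductions, to decide
whether a formula
\[
\Phi=Q_1x_1\cdots Q_nx_n\ \psi(x_1,\ldots,x_n)
\]
is true, where $Q_i\in\{\exists,\forall\}$ and $\psi$ is built from the
variables using $\neg,\lor,\land$~\cite{SM1973}. A NOR gate has value $1$
exactly when all its inputs are $0$. We rewrite $\psi$ by the identities
\[
\neg y=\NOR(y),\qquad y\lor y'=\NOR(\NOR(y,y')),\qquad
y\land y'=\NOR(\NOR(y),\NOR(y')),
\]
and number the gates $n+1,\ldots,m$ so that each comes after its inputs. Gate
$j$ then computes
\[
x_j=\NOR(x_k:k\in I_j),\qquad I_j\subseteq\{1,\ldots,j-1\},\quad
|I_j|\in\{1,2\},
\]
and $x_m$ is the value of $\psi$. A double negation ensures that $m>n$.

\subsection{Main Construction}

\begin{construction}[The tournament $T$]\label{con:main}
For each $i\in\{1,\ldots,m\}$, take three \emph{guards} $r_i,w_i,z_i$ and two
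\emph{readers} $a_i,b_i$. Take also the \emph{flags} $q_1,\ldots,q_n,o_0,o_1$,
and arrange them in two lists:
\begin{align*}
L_0&:\ \text{the $q_i$ with $Q_i=\exists$, by decreasing $i$, followed by $o_0$;}\\
L_1&:\ \text{the $q_i$ with $Q_i=\forall$, by decreasing $i$, followed by $o_1$.}
\end{align*}
Order all the vertices as
\begin{equation}\label{eq:order}
r_1,w_1,\ r_2,w_2,\ \ldots,\ r_m,w_m,\quad L_0,\ L_1,\quad
z_m,a_m,b_m,\ \ldots,\ z_2,a_2,b_2,\ z_1,a_1,b_1.
\end{equation}
Earlier vertices beat later ones, except for the following \emph{backward
edges}:
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=3.2em,itemsep=1pt]
\item\label{B1} $a_i\succ r_i$, $b_i\succ r_i$, and $z_i\succ w_i$, for
$1\le i\le m$;
\item\label{B2} $a_k\succ a_j$, for $n<j\le m$ and $k\in I_j$;
\item\label{B3} $b_i\succ q_i$, for $1\le i\le n$;
\item\label{B4} $a_m\succ y$, for every $y\in L_0$.
\end{enumerate}
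The designated vertex is $o_1$.
\end{construction}

The tournament has $5m+n+2$ vertices and can be written down in polynomial
time.

\subsection{How the tournament evaluates the formula}

This subsection is only an illustration. Take
$\Phi=\forall x_1\,\exists x_2\,(x_1\lor\neg x_2)$, for which $L_0=(q_2,o_0)$
and $L_1=(q_1,o_1)$. Setting $x_i=0$ deletes $q_i$ by~\ref{B3}, and satisfying
$\psi$ deletes $L_0$ by~\ref{B4}. The first surviving flag wins the innermost
tournament. The layers use three assignments:
\begin{center}
\begin{tabular}{ccccl}
\toprule
$x_1x_2$ & $\psi$ & surviving flags & winner & effect\\
\midrule
$11$ & $1$ & $q_1,o_1$ & $q_1$ & layer $1$ also tries $x_1=0$\\
$01$ & $0$ & $q_2,o_0,o_1$ & $q_2$ & layer $2$ also tries $x_2=0$\\
$00$ & $1$ & $o_1$ & $o_1$ & $\Phi$ is reported true\\
\bottomrule
\end{tabular}
\end{center}
The flags in $\TEQ(T)$ are therefore $q_1$, $q_2$, and $o_1$.

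\section{Correctness of the reduction}\label{sec:correctness}

\begin{theorem}[Correctness of the reduction]\label{thm:correct}
In Construction~\ref{con:main}, $o_1\in\TEQ(T)$ if and only if $\Phi$ is true.
\end{theorem}

We prove two facts about vertices with few dominators, use them to compute TEQ
on one layer, and finish by induction over the layers.

\subsection{Tools}

A vertex with at most two dominators forms a transitive tournament together
with them.

\begin{lemma}[Two dominators]\label{lem:two}
Let $v$ have at most two dominators in a tournament $X$, and let $p$ be the
Condorcet winner of $P=D(v)\cup\{v\}$. Then $p\in\TEQ(X)$, and $\TEQ(X)$ is
contained in every retentive set. In particular, $X$ has only one minimal
retentive set.
\end{lemma}

\begin{proof}
It suffices to show that every retentive set $S$ contains $p$. The intersection
of all retentive sets is then nonempty, hence retentive, and so equals
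$\TEQ(X)$.

We use induction on $|X|$. If $y\notin P$, then $v\in D(y)$, and the induction
hypothesis for $v$ in $D(y)$ puts a vertex of $P\cap D(y)$ into $\TEQ(D(y))$.
Thus
\begin{equation}\label{eq:meet}
\text{every vertex of $S\setminus P$ is beaten by a vertex of $S\cap P$.}
\end{equation}
In particular, $S\cap P\ne\varnothing$. Suppose that $p\notin S$. If $v\in S$,
then $p\ne v$, so $p$ is the Condorcet winner of $D(v)$, and the induction
hypothesis for $p$ in $D(v)$ gives $p\in\TEQ(D(v))\subseteq S$. Hence
$v\notin S$, and so $S\cap P=\{u\}$ with $p\succ u\succ v$. The query at $u$ is
nonempty, so some $y\in S$ beats $u$. This $y$ lies outside $P$ and
contradicts~\eqref{eq:meet}.
\end{proof}

If $X$ has a Condorcet winner $p$, then $\{p\}$ is retentive, and the lemma
gives $\TEQ(X)=\{p\}$.

\begin{lemma}[Shield]\label{lem:shield}
If $p$ is the only dominator of $w$ in a tournament $X$, then
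\[
\TEQ(X)\setminus\{w,p\}=\TEQ(D(p)).
\]
\end{lemma}

\begin{proof}
Put $E=\TEQ(D(p))$, which contains neither $w$ nor $p$. Lemma~\ref{lem:two}
gives $p\in\TEQ(X)$, so $E\subseteq\TEQ(X)$. The query at $w$ is $\{p\}$ and
the query at $p$ is $E$. For $y\in E$, the set $D(y)$ contains $w$ but not $p$,
so $w$ is its Condorcet winner and the query at $y$ is $\{w\}$. Hence
$E\cup\{w,p\}$ is retentive, and it contains $\TEQ(X)$ by Lemma~\ref{lem:two}.
\end{proof}

\subsection{The layer}

\begin{definition}[Layer]\label{def:layer}
Let the vertices of a tournament $X$ be partitioned into $H$, $G=\{r,w,z\}$,
and $U$, where either $U=\{b\}$, or $U=\{a,b\}$ with $a\succ b$. We call $X$ a
\emph{layer around $H$} if
\[
D(r)=U,\qquad D(w)=\{r,z\},\qquad D(z)=H\cup\{r\}.
\]
The edges inside $H$ and between $H$ and $U$ are unrestricted
(Figure~\ref{fig:layer}).
\end{definition}

\begin{figure}[ht]
\centering
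\begin{tikzpicture}[>=Stealth,
  v/.style={circle,draw,inner sep=0pt,minimum size=6.5mm}]
\node[v] (r) at (0,0) {$r$};
\node[v] (w) at (1.3,0) {$w$};
\node[draw,rounded corners,minimum width=2cm,minimum height=7mm]
  (H) at (3.4,0) {$H$};
\node[v] (z) at (5.5,0) {$z$};
\node[v] (a) at (6.8,0) {$a$};
\node[v] (b) at (8.1,0) {$b$};
\draw[->,thick] (z) to[bend right=32] (w);
\draw[->,thick] (a) to[bend right=32] (r);
\draw[->,thick] (b) to[bend right=42] (r);
\draw[dashed] (a) to[bend left=32] (H);
\draw[dashed] (b) to[bend left=42] (H);
\end{tikzpicture}
\caption{A layer with both readers. Edges not drawn point from left to right.
Dashed lines stand for edges of arbitrary direction.}
\label{fig:layer}
\end{figure}

\begin{lemma}[Layer]\label{lem:layer}
Let $X$ be a layer around $H$, and write $E_u=\TEQ(D_H(u))$ for $u\in U$. Then
\[
\TEQ(X)\cap H=
\begin{cases}
E_b & \text{if $U=\{b\}$,}\\
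E_a & \text{if $U=\{a,b\}$ and $b$ beats no vertex of $E_a$,}\\
E_a\cup E_b & \text{if $U=\{a,b\}$ and $b$ beats some vertex of $E_a$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
We first show that, apart from guards, the queries are as follows:
\[
\begin{array}{c|cccc}
y & w\text{ or }z & r & u\in U & h\in H\\\hline
\TEQ(D(y))\setminus G & \varnothing & \TEQ(U) & E_u & \TEQ(D_U(h))
\end{array}
\]
The first entry holds because $r$ is the Condorcet winner of both $D(w)$ and
$D(z)$, and the second because $D(r)=U$. The other two come from
Lemma~\ref{lem:shield}. The set $D(u)$ contains $w$ and $z$ but not $r$. Within
it, $z$ is the only dominator of $w$, and the dominators of $z$ are $D_H(u)$.
The set $D(h)$ contains $w$ and $r$ but not $z$. Within it, $r$ is the only
dominator of $w$, and the dominators of $r$ are $D_U(h)$.

Let $U'$ be $\{b\}$, $\{a\}$, or $\{a,b\}$ in the three cases respectively, and
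put $S=U'\cup\bigcup_{u\in U'}E_u$. We prove that
$S\subseteq\TEQ(X)\subseteq S\cup G$, which gives the lemma.

By Lemma~\ref{lem:two} with $v=r$, the set $\TEQ(X)$ contains the Condorcet
winner $p$ of $U$. Being retentive, it contains $E_p$. In the third case, some
$h\in E_a$ has $D_U(h)=\{b\}$, so $\TEQ(X)$ also contains $b$, and then $E_b$.
This proves the first inclusion.

The set $S\cup G$ is retentive by the table. For the last column, this is clear
when $U'=U$, and in the remaining second case every $h\in E_a$ has
$D_U(h)=\varnothing$. Lemma~\ref{lem:two} now gives the second inclusion.
\end{proof}

\subsection{Proof of correctness}

For $1\le i\le m$, let $T_i$ be the interval of the order~\eqref{eq:order} from
$r_i$ to $b_i$. Let $T_{m+1}$ be the set of flags. A string
$\alpha\in\{0,1\}^i$ with $0\le i\le m$ \emph{picks} one reader for each
$k\le i$, namely $a_k$ if $\alpha_k=1$ and $b_k$ if $\alpha_k=0$. Define
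\[
X_\alpha=\{y\in T_{i+1}: y\text{ beats every reader picked by }\alpha\},
\qquad F(\alpha)=\TEQ(X_\alpha)\cap T_{m+1}.
\]
The picked readers all come after $T_{i+1}$ in the order. So $X_\alpha$ is
obtained from $T_{i+1}$ by deleting the heads of those
edges~\ref{B2}--\ref{B4} that start at a picked reader. For the empty string,
$X_\alpha=T$. We write $\alpha c$ for $\alpha$ followed by the bit $c$.

\begin{lemma}[Recursion]\label{lem:recursion}
Let $1\le i\le m$ and $\alpha\in\{0,1\}^{i-1}$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item If $i>n$, then $F(\alpha)=F(\alpha c)$, where
$c=\NOR(\alpha_k:k\in I_i)$.
\item If $i\le n$, then $F(\alpha)=F(\alpha1)$ if $q_i\notin F(\alpha1)$, and
$F(\alpha)=F(\alpha1)\cup F(\alpha0)$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $X_\alpha$ contains $r_i,w_i,z_i,b_i$. By~\ref{B2}, it contains $a_i$
unless $i>n$ and $c=0$. By~\eqref{eq:order} and~\ref{B1}, it is a layer around
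$H=X_\alpha\cap T_{i+1}$. All its flags lie in $H$, and by definition
$D_H(a_i)=X_{\alpha1}$ and $D_H(b_i)=X_{\alpha0}$. The reader $b_i$ beats no
vertex of $H$ if $i>n$, and only $q_i$ if $i\le n$. Part~(a) is therefore given
by the first two cases of Lemma~\ref{lem:layer}, and part~(b) by the last two.
\end{proof}

Now let $\alpha\in\{0,1\}^i$ with $0\le i\le n$. Write
$\Phi(\alpha)\in\{0,1\}$ for the truth value of
\[
Q_{i+1}x_{i+1}\cdots Q_nx_n\ \psi(\alpha,x_{i+1},\ldots,x_n).
\]
For $c\in\{0,1\}$, let $f_c(\alpha)$ be the first vertex of the list $L_c$ that
belongs to $\{o_c\}\cup\{q_j:j\le i,\ \alpha_j=1\}$. This flag says where to
backtrack if the value at $\alpha$ is $c$. Since the lists are sorted by
decreasing index, for $1\le i\le n$ and $\alpha\in\{0,1\}^{i-1}$ we have
\begin{equation}\label{eq:flags}
f_c(\alpha0)=f_c(\alpha),\qquad
f_c(\alpha1)=
\begin{cases}
q_i & \text{if } q_i\in L_c,\\
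f_c(\alpha) & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}[Invariant]\label{lem:invariant}
For $0\le i\le n$ and $\alpha\in\{0,1\}^i$,
\[
F(\alpha)\setminus\{q_{i+1},\ldots,q_n\}=\{f_{\Phi(\alpha)}(\alpha)\}.
\]
\end{lemma}

\begin{proof}
We use downward induction on the length of $\alpha$. First let
$\alpha\in\{0,1\}^n$, and extend it to $\beta\in\{0,1\}^m$ by evaluating the
gates. Then $\beta_m=\Phi(\alpha)$, and $F(\alpha)=F(\beta)$ by
Lemma~\ref{lem:recursion}(a). The tournament $X_\beta$ arises from the
transitive tournament $L_0,L_1$ by deleting each $q_j$ with $\alpha_j=0$, and
deleting all of $L_0$ if $\beta_m=1$. Its Condorcet winner is therefore
$f_0(\alpha)$ if $\beta_m=0$ and $f_1(\alpha)$ if $\beta_m=1$, as required.

Next let $\alpha\in\{0,1\}^{i-1}$ with $1\le i\le n$. Assume the claim for
$\alpha1$ and $\alpha0$, and put $c=\Phi(\alpha1)$.

\emph{Case 1: $q_i\notin L_c$.} Then $(Q_i,c)$ is $(\exists,1)$ or
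$(\forall,0)$, so $\Phi(\alpha)=c$. By induction and~\eqref{eq:flags}, the only
element of $F(\alpha1)$ outside $\{q_{i+1},\ldots,q_n\}$ is $f_c(\alpha)$,
which is not $q_i$. Lemma~\ref{lem:recursion}(b) gives $F(\alpha)=F(\alpha1)$,
and the claim follows.

\emph{Case 2: $q_i\in L_c$.} Then $(Q_i,c)$ is $(\exists,0)$ or $(\forall,1)$,
so $\Phi(\alpha)=\Phi(\alpha0)$. By induction and~\eqref{eq:flags},
\[
q_i\in F(\alpha1)\subseteq\{q_i,\ldots,q_n\}
\qquad\text{and}\qquad
F(\alpha0)\setminus\{q_i,\ldots,q_n\}=\{f_{\Phi(\alpha)}(\alpha)\}.
\]
Lemma~\ref{lem:recursion}(b) gives $F(\alpha)=F(\alpha1)\cup F(\alpha0)$, and
the claim follows again.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:correct} and~\ref{thm:main}]
Apply Lemma~\ref{lem:invariant} to the empty string. It says that
$\TEQ(T)\cap\{o_0,o_1\}=\{o_c\}$, where $c$ is the truth value of $\Phi$. This
proves Theorem~\ref{thm:correct}. The map $\Phi\mapsto(T,o_1)$ is thus a
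polynomial-time many-one reduction, and Proposition~\ref{prop:pspace} supplies
the upper bound.
\end{proof}

\section{Hereditary uniqueness}\label{sec:uniqueness}

The order that defines $T$ is already an elimination order.

\begin{proof}[Proof of Theorem~\ref{thm:structured}]
A backward edge can enter $r_i$ only from $a_i$ or $b_i$, can enter $w_i$ only
from $z_i$, and can enter $a_j$ only from the at most two $a_k$ with $k\in I_j$.
It can enter $q_i$ only from $b_i$ or $a_m$, and $o_0$ only from $a_m$. None
enters any other vertex. So~\eqref{eq:order} is an elimination order of degree
two. The first vertex of any nonempty subset has at most two dominators in that
subset, and hence $T\in\mD_2$. The uniqueness statement is Lemma~\ref{lem:two},
applied to each nonempty induced subtournament.
\end{proof}

\section{A consequence for preference profiles}\label{sec:voters}

This section is not needed for the theorems above. It uses the sparseness of
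the backward edges to realize $T$ with few voters.

\begin{corollary}\label{cor:five}
Given five linear orders on a set of alternatives and an alternative $d$, it is
PSPACE-complete to decide whether $d$ belongs to the TEQ of their majority
tournament.
\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{prop:pspace}. For hardness, call a digraph
a \emph{fence} if it has the form
\[
Y_0\leftarrow s_1\to Y_1\leftarrow s_2\to\cdots\leftarrow s_\ell\to Y_\ell,
\]
where the $s_g$ are distinct vertices, the $Y_h$ are disjoint and possibly
empty sets of other vertices, and $s_g$ has an edge to every vertex of
$Y_{g-1}\cup Y_g$. Consider the two rankings
\[
s_1,Y_0,s_2,Y_1,\ldots,s_\ell,Y_{\ell-1},Y_\ell
\qquad\text{and}\qquad
s_\ell,Y_\ell,s_{\ell-1},Y_{\ell-1},\ldots,s_1,Y_1,Y_0,
\]
with each $Y_h$ listed in opposite orders in the two. The first puts $s_g$
above $Y_h$ exactly when $h\ge g-1$, and the second exactly when $h\le g$. So
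both follow the edges of the fence, and they disagree on every other pair. The
same can be achieved for a family of vertex-disjoint fences. Regard each
uncovered vertex as a one-vertex fence, and let the two rankings list the
fences in opposite orders.

It therefore suffices to split the backward edges of $T$ into two such
families. Four voters then give margin $2$ to each backward edge and margin $0$
to every other pair. Adding~\eqref{eq:order} as the fifth voter yields the
majority tournament $T$.

Before rewriting $\psi$, negate each occurrence of a variable twice, so that
variables feed only one-input gates. Since $\psi$ is a formula, the gates form
a tree with root $m$. Let $\chi(j)\in\{0,1\}$ be the parity of the depth of
gate $j$, so that $\chi(m)=0$. For $i\le n$, put
$A_i^c=\{a_j:I_j=\{i\},\ \chi(j)=c\}$. The following fences partition the
backward edges:
\[
\begin{array}{llc}
\toprule
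\text{fence} & \text{taken for} & \text{family}\\
\midrule
z_i\to w_i & i\le m & 0\\
b_m\to r_m\leftarrow a_m\to L_0 & \text{the root} & 0\\
a_i\to A_i^1 & i\le n & 0\\
q_i\leftarrow b_i\to r_i\leftarrow a_i\to A_i^0 & i\le n & 1\\
b_k\to r_k\leftarrow a_k\to a_j & I_j=\{k\},\ k>n & \chi(k)\\
b_k\to r_k\leftarrow a_k\to a_j\leftarrow a_l\to r_l\leftarrow b_l
  & I_j=\{k,l\},\ k<l & \chi(k)\\
\bottomrule
\end{array}
\]
For a gate $j$, the vertex $a_j$ lies in two fences: as a tail in family
$\chi(j)$ and as a head in family $1-\chi(j)$. For $i\le n$, each of $a_i$ and
$q_i$ lies in at most one fence of each family. Every other vertex lies in at
most one fence. Hence the fences of each family are vertex-disjoint, and the
five orders can be computed in polynomial time.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

One feature of TEQ accounts for its PSPACE-hardness: a winner of one query can
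bring a second query into play. This already happens when a vertex has two
dominators. Combined with the algorithm of~\cite{DT2026} for $\mD_1$,
Theorem~\ref{thm:structured} shows that \prob{TEQ Membership} on $\mD_k$ is
solvable in polynomial time for $k\le1$ and PSPACE-complete for $k\ge2$.

We close with two questions.
\begin{itemize}
\item \emph{Three voters.} Does Corollary~\ref{cor:five} hold for three voters?
Kemeny aggregation was recently shown to be hard in that
setting~\cite{Peters2026,Madarasi2026}.
\item \emph{Finding a member.} Dickey and Terzoglou ask whether some TEQ winner
can always be found in polynomial time. Our instances give no evidence either
way, since $a_1\in\TEQ(T)$ for every formula by Lemma~\ref{lem:two}.
\end{itemize}

\end{document}
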